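\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\CC}{\mathbb C}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\Sk}{\mathbf{Sk}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\qCat}{\mathbf{qCat}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\Ner}{\mathrm N}
\newcommand{\w}[1]{\mathsf{#1}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fam}{Fam}
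\DeclareMathOperator{\End}{End}
\def\ox{\otimes}
\def\x{\times}

\begin{document}

\title{On warpings and the Catalan simplicial set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Catalan simplicial set classifies monoidal $\infty$-categories and skew monoidal $\infty$-categories, as predicted by Buckley, Garner, Lack, and Street. The skew case is a coherence theorem: a simplicial operad with one cell for each Motzkin word of length at least two is equivalent to the ordinary operad for skew monoidal categories. The proof uses a homotopy coherent notion of warping, and shows that the skew monoidal $\infty$-categories are exactly the structures which arise from a monoidal action and an adjunction.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a monoidal category $W$ acts on the right of a category $A$, that $I$ is an object of $A$, and that the functor $I\cdot-\colon W\to A$ has a right adjoint $R$. Then the formula
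\begin{equation}\label{eq:warp}
a\ox b=a\cdot Rb
\end{equation}
gives a product on $A$, which comes with maps
$$\alpha\colon(a\ox b)\ox c\to a\ox(b\ox c),\qquad \lambda\colon I\ox a\to a,\qquad\rho\colon a\to a\ox I.$$
These satisfy Mac~Lane's five axioms but may fail to be invertible, so that $A$ is a {\em skew monoidal category} \cite{Szlachanyi}. Up to duality this is a case of the {\em skew warping} construction of Lack and Street \cite{skew,warpings,lifting}; see also \cite{Prochazkova}. The product $g\ox f=gi^*f$, used in \cite[Section~7]{warpings} to compare monads with their ``no iteration'' presentations, is of this form, and the product whose monoids are the relative monads of \cite{ACU} is of the dual form.

Not every diagram built from $\alpha$, $\lambda$, and $\rho$ commutes. Those which do have been determined in \cite{triangulations,BourkeLack,UVZ}, but one may still ask what singles out the five axioms, and what ought to come after them in higher dimensions. Buckley, Garner, Lack, and Street \cite{Catalan} proposed an answer. The nerve of the monoidal poset $(\{0<1\},\vee)$ is a simplicial set $\CC$ with a Catalan number of simplices in each dimension, and they showed that maps from $\CC$ to the pseudo and lax nerves of $\Cat$ are respectively monoidal and skew monoidal categories. This involves only the simplices of dimension at most four. They predicted that the others encode all of the higher coherence: maps from $\CC$ to the homotopy coherent nerve of the monoidal simplicial category of $\infty$-categories should be monoidal $\infty$-categories in the sense of Lurie, and there should be a skew analogue \cite[Introduction, (h)]{Catalan}.

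Buckley \cite{Buckley} went one dimension further, treating skew monoidales and monoidal bicategories. Greenspan \cite{Greenspan}, with the $\infty$-categorical problem as his motivation, studied the iterated coherent nerve of $\Cat$, and found that maps from $\CC$ into it give many structures besides the skew monoidal ones. As far as we know, the prediction itself has remained open. We prove it here.

The skew statement is not made precise in \cite{Catalan}, so we should say how we read it. There is an operad $\Sk$ in $\Cat$ whose algebras are the skew monoidal categories, and by a {\em skew monoidal $\infty$-category} we mean an algebra for $\Sk$ in quasi-categories. The lax nerve of \cite{Catalan} extends to monoidal simplicial categories, with Tamari lattices in the role which cubes play in the usual coherent nerve. Maps from $\CC$ to this nerve are the algebras for a cofibrant simplicial operad $\cp$, which has $2,4,9,21,51,\ldots$ generating cells in dimensions $0,1,2,3,4,\ldots$. Our main result is Theorem~\ref{thm:main}:

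\begin{quote}
Each $\cp(n)$ is equivalent, as an $\infty$-category, to the ordinary category $\Sk(n)$. Thus $\CC$ classifies skew monoidal $\infty$-categories and, on passing to the pseudo nerve, monoidal $\infty$-categories.
\end{quote}

The categories $\Sk(n)$ have distinct parallel arrows and non-trivial idempotents, so the contractibility arguments which are usual for monoidal structures do not suffice. Instead we use warpings. In Corollary~\ref{cor:existence} and Theorem~\ref{thm:cayley} we show:

\begin{quote}
For any action of a monoidal $\infty$-category, and any object $I$ for which $I\cdot-$ has a right adjoint, the product \eqref{eq:warp} extends to a map from $\CC$ to the lax nerve of $\infty$-categories. Every such map arises in this way.
\end{quote}

\noindent
Actions and adjunctions are easy to glue, and the main theorem follows by glueing the free $\cp$-algebra to an ordinary category of families. This last step is a homotopical form of normalization by evaluation, a method applied to coherence problems in \cite{BeylinDybjer,Uustalu}; our choice of families was suggested by the sequent calculus of \cite{UVZ}. The way in which an adjunction is used to fill cells two at a time is modelled on \cite{RiehlVerity}. In all of this, the cells above the level of $\alpha$, $\lambda$, and $\rho$ are invertible; we do not treat the non-invertible modifications considered in \cite{Buckley}.

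The last section deals with the other reading of the non-skew prediction, namely Greenspan's, by showing that $\CC$ is also a presentation of the free homotopy coherent monad. This is easier, and is close in spirit to the comparison of lax functors in \cite{Abellan}.

We follow \cite{HTT} for quasi-categories, identify posets and categories with their nerves, and treat cartesian products as strictly associative. Operads are non-symmetric. We use the following result of Muro \cite[Theorems~1.1--1.3]{Muro}, both for the Joyal model structure and for marked simplicial sets: operads, and algebras for any operad, form model categories with the weak equivalences and fibrations of the underlying objects, and a weak equivalence of operads induces a Quillen equivalence between the categories of algebras.

\section{Review of the Catalan simplicial set}

An $m$-simplex $x$ of $\CC$ consists of numbers $x_{ij}\in\{0,1\}$ for $0\le i\le j\le m$, with $x_{ii}=0$, and with $x_{ij}\le x_{kl}$ whenever $k\le i\le j\le l$. Simplicial operators act by reindexing. There is one vertex $\star$, and one non-degenerate edge $c$. Call the interval $[i,j]$ {\em heavy} if $x_{ij}=1$, and write $|x|$ for the number of heavy intervals of the form $[i-1,i]$. The {\em cone} $x^+$ is the $(m+1)$-simplex obtained by adjoining a new first vertex, with all intervals from it to the old vertices heavy.

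A simplex is determined by its minimal heavy intervals, whose left and right endpoints we call {\em starts} and {\em ends}. It is degenerate at $\{j-1,j\}$ just when $j-1$ is not a start and $j$ is not an end. A non-degenerate $m$-simplex therefore gives a word of length $m$, whose $j$th letter is $\w C$ if $j-1$ is a start and $j$ is an end, $\w U$ if only the first holds, and $\w D$ if only the second does. As in \cite{Catalan}, this identifies the non-degenerate simplices with the {\em Motzkin words}: those in which the letters $\w U$ and $\w D$ are balanced like brackets. The cone on a word $w$ is $\w Cw$.

Every non-empty Motzkin word belongs to exactly one pair
\begin{equation}\label{eq:pair}
y=\w U^{v-1}\w Cw,\qquad x=\w U^v\w Dw\qquad(v\ge1).
\end{equation}
The vertex $v$ of $x$ is neither a start nor an end, and $y=d_vx$. Write $m$ for the dimension of $x$. The pairs with $m\le3$ are $(\w C,\w{UD})$ and $(\w{CC},\w{UDC})$; and if $m\ge3$ then $w$ is non-empty, so that $v\le m-2$.

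\begin{proposition}\label{prop:pairs}
List the pairs \eqref{eq:pair} by increasing $m$, and for each $m$ by decreasing $v$. Then $\CC$ is built from $\star$ by attaching each $x$ in turn along its inner horn $\Lambda^m_v$.
\end{proposition}

\proof
A non-degenerate simplex $x$ has the form $\w U^v\w Dw$ if and only if
\begin{equation}\label{eq:special}
x_{0,v}=x_{1,v+1}=0,\qquad x_{0,v+1}=1,\qquad x_{v,j}=x_{v+1,j}\quad(j>v).
\end{equation}
When we reach $x$, all simplices of dimension less than $m-1$ are present, as are those of dimension $m-1$ which are degenerate or are the larger member of a pair. By \eqref{eq:special}, the face $d_0x$ is degenerate. If $i\notin\{0,v,v+1\}$ then $d_ix$ satisfies \eqref{eq:special} for $v$ or for $v-1$, and so is present. Finally $[0,v]$ is not heavy in $d_{v+1}x$, so if this face has the form $\w U^{u-1}\w Cw'$ then $u>v$, and again it is present.
\endproof

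\section{Tamari lattices}\label{sect:tamari}

Let $\Tam_m$ be the set of bracketings of a word of $m$ letters, or equivalently of triangulations of the polygon with vertices $0,\ldots,m$. It is a lattice under the order generated by $(ab)c\le a(bc)$; in a quadrilateral $i<j<k<l$, this replaces the diagonal $(i,k)$ by $(j,l)$. For $m\le2$, including $m=0$, there is just one element. The $\Tam_m$ form an operad in posets, in which substituting the element of $\Tam_0$ deletes a letter.

We recall some standard facts \cite{HuangTamari,BjornerWachs,triangulations}. For $0<j<m$, a triangulation $T$ has a unique triangle $(l_j,j,r_j)$ with middle vertex $j$. The order on $\Tam_m$ is the pointwise order on the vectors $(r_j)$, and also that on the vectors $(l_j)$. A vector with $j<r_j\le m$ occurs just when $j<k<r_j$ implies $r_k\le r_j$, and dually for $(l_j)$. In particular one may always lower an entry $r_j$ to $j+1$, or raise an entry $l_j$ to $j-1$. The bottom element $\bot$ has $l_j=0$ and $r_j=j+1$, while the top element $\top$ has $l_j=j-1$ and $r_j=m$.

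The triangulations containing a given set of non-crossing diagonals form an interval, called a {\em face}, which is a product of Tamari lattices. In a face, the join of the atoms is the top element. A {\em facet} is a face defined by one diagonal, and $\partial\Tam_m$ denotes the union of the facets, as a simplicial subset of $\Tam_m$.

For a poset $K$, write $K^\triangleleft$, $K^\triangleright$, and $K^{\triangleleft\triangleright}$ for the results of adjoining a bottom element, a top element, and both.

\begin{lemma}\label{lem:join}
If $K$ is weakly contractible then $K^\triangleleft\cup K^\triangleright\to K^{\triangleleft\triangleright}$ is inner anodyne.
\end{lemma}

\proof
The inclusion $K\to K^\triangleright$ is left anodyne by Joyal's form of Theorem~A \cite[4.1.3.1, 4.1.1.3]{HTT}. Its pushout-join with $\emptyset\to\Delta^0$ is then inner anodyne \cite[2.1.2.3]{HTT}.
\endproof

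If $\ci$ is a set of intervals in $L=\Tam_m$ which is closed under subintervals, let $L_\ci$ be the simplicial set of those chains whose endpoints span an interval in $\ci$.

\begin{lemma}\label{lem:intervals}
If $\ci\subseteq\cj$ and no member of $\cj\setminus\ci$ is a face, then $L_\ci\to L_\cj$ is inner anodyne.
\end{lemma}

\proof
Adjoin the intervals $[S,T]$ in order of size. By Lemma~\ref{lem:join}, it is enough that each open interval $(S,T)$ be weakly contractible. This is known \cite{BjornerWachs}, and we recall why. The atoms of $[S,T]$ come from flipping certain diagonals of $S$. The remaining diagonals define a face $[S,Z]$ with the same atoms, so $Z$ is their join; and $Z<T$ since $[S,T]$ is not a face. The map sending an element of $(S,T)$ to the join of the atoms below it lies below both the identity and the constant map at $Z$.
\endproof

For the rest of this section let $m\ge4$, and let $\delta$ be either the diagonal $(1,m)$ or a diagonal $(v-1,v+1)$ with $1\le v\le m-2$. Let $\Phi=[\sigma,\tau]$ be the corresponding facet, and let the {\em horn} $\Lambda$ be the union of all the other facets. We can describe $\sigma<\tau$ explicitly.
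\begin{itemize}
\item If $\delta=(1,m)$ then $\tau=\top$, and $T\le\sigma$ just when $r_j(T)=j+1$ for all $j\ge2$.
\item If $\delta=(v-1,v+1)$ then the vector $(l_j)$ of $\tau$ differs from that of $\top$ only in that $l_{v+1}=v-1$. If $v=1$ then $\sigma=\bot$; otherwise the vector $(r_j)$ of $\sigma$ differs from that of $\bot$ only in that $r_{v-1}=v+1$.
\end{itemize}
In each case $[\bot,\sigma]$ is a chain and $[\tau,\top]=\{\tau,\top\}$. Let $K$ consist of the elements in neither of these intervals, and let $\Lambda'$ consist of the chains which do not meet both of them. The only faces not contained in $\Lambda$ are $\Phi$ and $L$, so by Lemma~\ref{lem:intervals} the inclusions
\begin{equation}\label{eq:enlarge}
\partial\Phi=\Lambda\cap\Phi\to\Lambda'\cap\Phi,\qquad
\Lambda\cup(\Lambda'\cap\Phi)\to\Lambda',\qquad \Lambda\to\Lambda'
\end{equation}
are inner anodyne.

\begin{lemma}\label{lem:K}
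The poset $K$ is weakly contractible.
\end{lemma}

\proof
If $\delta=(1,m)$, let $f(T)$ be obtained by lowering $r_1$ to $2$. Then $T\ge f(T)\le f(\top)$ is a contraction within $K$.

Now let $\delta=(v-1,v+1)$. If $v\ge2$ and $r_{v-1}(T)=v+1$, let $f(T)$ be obtained by lowering this entry to $v$; in all other cases let $f(T)=T$. Let $g(T)$ be obtained by raising $l_{v+1}$ to $v$. Both maps preserve order, $f$ maps $K$ into $K$, and $g(\bot)\in K$. So
$$T\ge f(T)\le gf(T)\ge g(\bot)$$
is a contraction, provided that $g(U)\in K$ when $U=f(T)$ and $T\in K$. Certainly $g(U)\not\le\sigma$ and $g(U)\ne\tau$. Suppose that $g(U)=\top$. Then $l_j(U)=j-1$ for $j\ne v+1$, and so $l_{v+1}(U)\le v-2$ because $U\in K$. Thus $v\ge2$ and the vertex $v-1$ lies strictly under the diagonal $(l_{v+1},v+1)$ of $U$, giving $r_{v-1}(U)\le v+1$. But $r_{v-1}(U)\ne v$, since $l_v(U)=v-1$ and the side $(v-1,v)$ lies in only one triangle. Hence $r_{v-1}(U)=v+1$, contrary to the definition of $f$.
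\endproof

Write $L^\circ$ for the poset $L\setminus\{\tau\}$ if $\tau\ne\top$, and for $L$ otherwise.

\begin{proposition}\label{prop:horn}
Let $q\colon Y'\to Y$ be an inner fibration of quasi-categories, let $f\colon L\to Y$, and let $f'\colon\Lambda'\to Y'$ lift the restriction of $f$. Suppose that $f'(\bot\to T)$ is $q$-cocartesian whenever $\bot<T\le\sigma$. Then $f'$ extends to a lift on $\Lambda'\cup L^\circ$. If moreover $f'(\tau\to\top)$ is $q$-cartesian, it extends to a lift on $L$.
\end{proposition}

\proof
The subposet $Q=\{\bot\}\cup K\cup\{\top\}$ meets $\Lambda'$ in $K^\triangleleft\cup K^\triangleright$, so we can extend over it by Lemmas~\ref{lem:join} and~\ref{lem:K}. Now adjoin to $Q$ the elements $T$ with $\bot<T\le\sigma$, in decreasing order. At each step, let $M$ consist of the elements of the current $Q$ lying strictly between $T$ and $\top$. The new chains lie in the join $\{\bot,T\}*M^\triangleright$, and the lift is already defined on precisely the part
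$$(\{\bot,T\}*M)\cup(\{\bot\}*M^\triangleright).$$
It extends because $f'(\bot\to T)$ is cocartesian \cite[2.4.1.1]{HTT}. This gives the lift on $\Lambda'\cup L^\circ$.

If $\tau\ne\top$, put $H=\{T:T<\tau\}$ and $H_0=H\cap K$. What remains is to extend along
\begin{equation}\label{eq:last}
(H*\{\top\})\cup(H_0*\{\tau,\top\})\to H*\{\tau,\top\},
\end{equation}
and this is possible if $f'(\tau\to\top)$ is cartesian.
\endproof

Given a functor $E\colon X\to Y$ between quasi-categories, an edge $e\colon Ew\to y$ is {\em universal} if the induced map of mapping spaces $X(u,w)\to Y(Eu,y)$ is an equivalence for every $u$.

\begin{proposition}\label{prop:universal}
Let $\delta=(0,2)$, and consider a commutative square of quasi-categories
$$\xymatrix{X'\ar[r]^{E'}\ar[d]_q & Y'\ar[d]^q\\ X\ar[r]_E & Y}$$
whose vertical maps are inner fibrations. Let $g\colon\Phi\to X$ and $f\colon L\to Y$ satisfy $f=Eg$ on $\Phi$, and let $g'\colon\partial\Phi\to X'$ and $f'\colon\Lambda\to Y'$ be lifts with $f'=E'g'$ on $\partial\Phi$. Suppose that the edges $E'g'(\tau)\to f'(\top)$ and $Eg(\tau)\to f(\top)$ given by $f'$ and $f$ are universal. Then $g'$ and $f'$ extend to lifts on $\Phi$ and $L$, with $f'=E'g'$ on $\Phi$.
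\end{proposition}

\proof
By \eqref{eq:enlarge} we may extend $g'$ to $\Lambda'\cap\Phi$, and then extend $f'$ compatibly to $\Lambda'$. Since $\sigma=\bot$, Proposition~\ref{prop:horn} extends $f'$ further to $\Lambda'\cup L^\circ$. We must now extend $g'$ from $H\cup(H_0*\{\tau\})$ to $\Phi=H*\{\tau\}$, and at the same time extend $f'$ along \eqref{eq:last}.

Write $e\colon Ew\to y$ for $f(\tau\to\top)$, put
$$G=X_{/w}\x_{Y_{/Ew}}Y_{/e},\qquad Z=X\x_YY_{/y},$$
and define $G'$ and $Z'$ similarly. Our problem is a lifting problem of $H_0\to H$ against $G'\to G\x_ZZ'$. This map is a right fibration. Indeed, to lift against a right anodyne map is to lift its pushout-join with $\emptyset\to\Delta^0$ against $X'\to X$, and then its pushout-join with $\partial\Delta^1\to\Delta^1$ against $Y'\to Y$; and these pushout-joins are inner anodyne. Now universality of $e$ says that $G\to Z$ is a fibrewise equivalence of right fibrations over $X$, and so a categorical equivalence; likewise for $G'\to Z'$. As $G\to Z$ is itself a right fibration, it is a trivial one. So the right fibration $G'\to G\x_ZZ'$ is a categorical equivalence, and therefore a trivial fibration.
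\endproof

\section{The lax nerve}

Let $\ck$ be a strict monoidal category enriched in simplicial sets.

\begin{definition}
The {\em lax nerve} $\Ner\ck$ is the simplicial set for which a map $X\to\Ner\ck$ consists of:
\begin{itemize}
\item an object of $\ck$ for each edge of $X$, equal to the unit object for degenerate edges
\item for each $m$-simplex $x$ of $X$, a simplicial map
$$\phi_x\colon\Tam_m\to\ck(A_{01}\ox\cdots\ox A_{m-1,m},A_{0m}),$$
where $A_{ij}$ is the object assigned to the edge $(i,j)$ of $x$.
\end{itemize}
We require $\phi_x$ to be the identity morphism when $m\le1$, and
\begin{equation}\label{eq:nerve}
\phi_x(S\circ_{i+1}T)=\phi_{x|0,\ldots,i,j,\ldots,m}(S)\circ\bigl(1\ox\phi_{x|i,\ldots,j}(T)\ox1\bigr)
\end{equation}
for $0\le i\le j\le m$, as maps defined on $\Tam_{m-j+i+1}\x\Tam_{j-i}$.
\end{definition}

When $i=j$, the equation says that $\phi_{s_ix}$ is obtained by deleting a letter and applying $\phi_x$. When $(i,j)$ is a diagonal, it prescribes $\phi_x$ on the corresponding facet.

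\begin{lemma}\label{lem:cell}
For $m\ge2$, a map $\partial\Delta^m\to\Ner\ck$ determines a map $\partial\Tam_m\to\ck(A_{01}\ox\cdots\ox A_{m-1,m},A_{0m})$, and fillers of the first correspond to extensions of the second to $\Tam_m$.
\end{lemma}

\proof
Deletion of letters commutes with substitution, so a family indexed by a simplicial subset of $\Delta^m$ amounts to its values on non-degenerate simplices, subject to \eqref{eq:nerve} for the diagonals of these. For the top simplex, these equations define a map on each facet. Two facets are disjoint or meet in a product of three Tamari lattices, where the maps agree by \eqref{eq:nerve} for the proper faces.
\endproof

\begin{example}\label{ex:2cat}
For $m\ge5$, a map from $\partial\Tam_m$ to a category extends uniquely to $\Tam_m$. Indeed it extends uniquely to $Q^\triangleleft\cup Q^\triangleright$ by Lemma~\ref{lem:intervals}, where $Q=\Tam_m\setminus\{\bot,\top\}$, and $Q$ is connected since any two atoms have a join below $\top$. So if $\ck$ is a monoidal 2-category, a 3-simplex of $\Ner\ck$ is a 2-cell, a 4-simplex is a commuting pentagon of 2-cells, and $\Ner\ck$ is 4-coskeletal. Apart from the order in which tensor factors are written, this is the lax nerve of \cite{Catalan,Buckley}.
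\end{example}

A map $\CC\to\Ner\ck$ involves a single object $A$, the image of $c$. If $x_{0m}=0$ then $x$ is a degeneracy of $\star$ and $\phi_x$ is trivial; otherwise $\phi_x$ lands in $\ck(A^{\ox|x|},A)$. Let $\cp$ be the simplicial operad generated by maps $\phi_x\colon\Tam_m\to\cp(|x|)$, for $x\in\CC_m$ with $x_{0m}=1$, subject to $\phi_c=1$ and \eqref{eq:nerve}. Then maps $\CC\to\Ner\ck$ sending $c$ to $A$ are the same as operad maps $\cp\to\End(A)$.

Every operad is an endomorphism operad in some $\ck$. So Lemma~\ref{lem:cell} shows that $\cp$ is built from the initial operad by freely attaching a cell $\partial\Tam_m\to\Tam_m$ in arity $|x|$ for each Motzkin word $x$ of length $m\ge2$. In particular $\cp$ is cofibrant, and its vertices form the free operad on $\ox=\phi_{\w{CC}}$ and $I=\phi_{\w{UD}}$.

Let $\Sk$ be the operad in $\Cat$ presented by $\ox$, $I$, $\alpha$, $\lambda$, $\rho$, and the five axioms. The next result restates the classification theorem of \cite{Catalan}.

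\begin{proposition}\label{prop:hP}
The operad formed by the homotopy categories of the $\cp(n)$ is isomorphic to $\Sk$.
\end{proposition}

\proof
The homotopy category functor is a left adjoint and preserves finite products, so it preserves presentations of operads. The words $\w{CCC}$, $\w{UDC}$, $\w{CUD}$, and $\w{UCD}$ give $\alpha$, $\lambda$, $\rho$, and a map $\kappa\colon I\to I$. The word $\w{CCCC}$ gives the pentagon, and the other words of length four give
\begin{align*}
\w{CUDC}&:\ (1\ox\lambda)\alpha(\rho\ox1)=1 & \w{UUDD}&:\ \kappa=1\\
\w{UDCC}&:\ \lambda\alpha=\lambda\ox1 & \w{UCCD}&:\ \lambda\rho=\kappa\kappa\\
\w{CCUD}&:\ \alpha\rho=1\ox\rho & \w{CUCD}&:\ (1\ox\kappa)\rho=\rho\\
\w{UDUD}&:\ \lambda\rho=\kappa & \w{UCDC}&:\ \lambda(\kappa\ox1)=\lambda.
\end{align*}
Eliminating $\kappa$ leaves the five axioms. Longer words have no effect, by Example~\ref{ex:2cat}.
\endproof

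\section{Coherent warpings}

A {\em Catalan algebra} will mean a map $\CC\to\Ner\sSet$, or in other words a $\cp$-algebra $A$ in simplicial sets. A {\em module} for it is an extension of this map to the join $\Delta^0*\CC$. This consists of a simplicial set $M$ and operations
$$\mu_x\colon\Tam_{m+1}\x M\x A^{|x|}\to M\qquad(x\in\CC_m)$$
subject to \eqref{eq:nerve}. A {\em strict map} of modules is one which commutes with the operations. There is a map $\Delta^0*\CC\to\CC$ sending $\Delta^0*x$ to $x^+$, and this makes $A$ itself a module, with $\mu_x=\phi_{x^+}$.

\begin{definition}
Let a simplicial monoid $W$ act on the right of a simplicial set $A$. A {\em coherent warping} of the action $(W,A)$ consists of a Catalan algebra structure on $A$ and a module structure on $W$, for which there are (necessarily unique) maps $\psi_x\colon\Tam_{m+1}\x A^{|x|}\to W$ with
$$\mu_x(T;w,-)=w\,\psi_x(T;-),\qquad\phi_{x^+}(T;a,-)=a\cdot\psi_x(T;-).$$
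We write $R=\psi_c\colon A\to W$ and $E=I\cdot-\colon W\to A$. The warping is {\em adjoint} if $W$ and $A$ are quasi-categories and $\lambda\colon ER\to1$ is the counit of an adjunction.
\end{definition}

Thus $a\ox b=a\cdot Rb$. The maps $\psi_{\w{CC}}\colon Ra\,Rb\to R(a\cdot Rb)$, $\psi_{\w{UD}}\colon1\to RI$, and $\lambda$ are dual to the maps called $v$, $v_0$, and $k$ in \cite{warpings}.

\begin{theorem}\label{thm:lift}
Let $q\colon(W',A')\to(W,A)$ be a morphism of actions whose components are inner fibrations of quasi-categories, and suppose given an adjoint warping of $(W,A)$. Let $I'\in A'$, $R'\colon A'\to W'$, and $\lambda'\colon I'\cdot R'(-)\to1$ lie over $I$, $R$, and $\lambda$, with $\lambda'$ the counit of an adjunction. Then these data extend to a coherent warping of $(W',A')$ which is strictly preserved by $q$.
\end{theorem}

\proof
We construct $\phi'_x$ for $x$ in an increasing sequence of simplicial subsets of $\CC$, together with $\psi'_z$ whenever $z^+$ is in the subset. By Lemma~\ref{lem:cell}, applied to $\CC$ and to $\Delta^0*\CC$, adjoining a non-degenerate simplex which is not a cone means extending its $\phi'$ from the boundary of a Tamari lattice. Adjoining a cone $z^+$ means extending $\psi'_z$ in the same way; the two equations in the definition then define $\mu'_z$ and $\phi'_{z^+}$, with the correct boundary values.

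We follow Proposition~\ref{prop:pairs}. The first two pairs are accounted for by $A'$, $I'$, $R'$, and $\lambda'$. Let $(y,x)$ be a later pair, so that $m\ge4$, and put $n=|x|$ and $\delta=(v-1,v+1)$. Consider the inner fibration
$$Y'=\Fun(A'^n,A')\to\Fun(A'^n,A)=Y$$
and the map $f\colon\Tam_m\to Y$ induced by $\phi_x$. The face $y=d_vx$ occurs in \eqref{eq:nerve} only for the diagonal $\delta$, so the data constructed so far give a lift $f'$ on the horn $\Lambda$.

Suppose first that $v\ge2$. Neither $x$ nor $y$ is a cone, and $x_{v-1,v+1}=0$, so \eqref{eq:nerve} says that $\phi'_y$ is to be the restriction of $\phi'_x$ to $\Phi\cong\Tam_{m-1}$. It is therefore enough to extend $f'$ to $\Tam_m$. The edges $\bot\to\sigma$ and $\tau\to\top$ lie in $\Lambda$; they are the flips in the quadrilaterals $(0,v-1,v,v+1)$ and $(v-1,v,v+1,m)$. By \eqref{eq:special}, the corresponding 3-dimensional faces of $x$ are degenerate, at $\{v-1,v\}$ and $\{v,v+1\}$ respectively. So $f'$ sends both edges to degenerate ones, which are cartesian and cocartesian, and the extension exists by \eqref{eq:enlarge} and Proposition~\ref{prop:horn}.

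Suppose now that $v=1$, so that $y=z^+$ with $z=x|2,\ldots,m$. This time \eqref{eq:nerve} says that $\phi'_x$ is to restrict to $I'\cdot\psi'_z$ on $\Phi$, and $\psi'_z$ is known on $\partial\Phi$. This is the situation of Proposition~\ref{prop:universal}, with $X'=\Fun(A'^n,W')$ and $X=\Fun(A'^n,W)$. The face $(0,1,2,m)$ of $x$ is $\w{UDC}$. So if $t=\phi'_z(\top)\colon A'^n\to A'$, then $\psi'_z(\tau)=R't$ and $f'(\tau\to\top)=\lambda't$. Adjunctions pass to functor categories, so this edge and its image in $Y$ are universal, as required.
\endproof

\begin{corollary}\label{cor:existence}
Let $(W,A)$ be an action in which $W$ and $A$ are quasi-categories, let $I\in A$, and let $I\cdot-$ have a right adjoint $R$ with counit $\lambda$. Then these data extend to an adjoint warping, and the resulting Catalan algebra is unique up to equivalence.
\end{corollary}

\proof
For existence, apply the theorem over the terminal action. Given two extensions, apply it to $(W^{\mathbb J},A^{\mathbb J})\to(W\x W,A\x A)$, where $\mathbb J$ is the free-living isomorphism. The projections $A^{\mathbb J}\to A$ are then maps of Catalan algebras, and are trivial fibrations.
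\endproof

\begin{example}
Let $i\colon X\to Y$ have a right adjoint $i^*$ in a category $\ck$ enriched in quasi-categories. The action of $\ck(X,X)$ on $\ck(X,Y)$ makes the latter a Catalan algebra with unit $i$ and $g\ox f=gi^*f$, as in \cite[Section~7]{warpings}.
\end{example}

\begin{example}
Reversing the order of the vertices takes simplices of $\CC$ to simplices of $\CC$, and reverses the Tamari order. So the corollary has a dual, for left actions and left adjoints. In particular, if $J\colon X\to Y$ is a functor between quasi-categories and left Kan extensions along $J$ of functors into $Y$ exist, then $\Fun(X,Y)$ is a Catalan algebra with unit $J$ and $G\ox F=(\mathrm{Lan}_JG)F$, as in \cite{ACU}.
\end{example}

\section{The Cayley construction}

We turn to the converse of Corollary~\ref{cor:existence}. Fix a Catalan algebra $A$. A {\em lax map} $F\colon M\to M'$ of modules is a map $\Delta^1*\CC\to\Ner\sSet$ which sends the edge $\Delta^1$ to the point, and restricts to $M'$ on $\{0\}*\CC$ and to $M$ on $\{1\}*\CC$. It consists of maps
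$$F_x\colon\Tam_{m+2}\x M\x A^{|x|}\to M'\qquad(x\in\CC_m)$$
subject to \eqref{eq:nerve}. Writing $F$ for $F_\star$ and $\ox$ for $\mu_c$, we see that $F_c$ is a transformation $Fu\ox a\to F(u\ox a)$. A strict map $F$ gives a lax one, in which $F_x$ deletes the first letter and then applies $F\mu_x$; and lax maps can be composed with strict ones on either side.

Let $G$ be the pullback $(M')^{\Delta^1}\x_{M'}M$, whose vertices are the arrows $u'\to Fu$, with projections $p'\colon G\to M'$ and $p\colon G\to M$.

\begin{proposition}\label{prop:comma}
If $F\colon M\to M'$ is a lax map and $M'$ is a quasi-category, then $G$ has a module structure for which $p$ and $p'$ are strict, and for which $(u'\to Fu)\ox a$ is a composite of $u'\ox a\to Fu\ox a\to F(u\ox a)$.
\end{proposition}

\proof
Make $(M')^{\Delta^1}$ a module pointwise. Along with the module structure on $G$, we construct a lax structure on the projection $H\colon G\to(M')^{\Delta^1}$, whose composites with the source and target maps are the lax maps $p'$ and $Fp$. We use induction on the dimension $m\ge1$ of a non-degenerate simplex $x$. Put $Y=\Fun(G\x A^{|x|},M')$. The requirement on source and target prescribes a map
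$$f\colon\Tam_{m+2}\to Y\x Y,$$
whose first component deletes the first letter and applies $\mu'_x$ to $p'$, and whose second applies $F_x$ to $p$. We need a lift $H_x$ of $f$ through $q\colon Y^{\Delta^1}\to Y\x Y$.

The operation $\mu_x$ of $G$ occurs in the equations for $H_x$ only at the diagonal $\delta=(1,m+2)$, where they say that $H_x$ restricts to $H\mu_x$ on $\Phi$. So $H_x$ is given on the horn $\Lambda$. Any extension of it to a lift of $f$ determines, by the pullback property of $G$, a unique $\mu_x$ which satisfies this equation and commutes with $p$ and $p'$; and by uniqueness this has the correct boundary values.

For $m=1$, finding the extension amounts to choosing the composite in the statement. Let $m\ge2$. An edge of $Y^{\Delta^1}$ is $q$-cocartesian if its component at the source is an equivalence \cite[Section~2.4.7]{HTT}. Deleting the first letter sends all of $[\bot,\sigma]$ to $\bot$, so every lift of $f(\bot\to T)$ with $T\le\sigma$ is cocartesian. Since $\tau=\top$, the extension exists by \eqref{eq:enlarge} and Proposition~\ref{prop:horn}.
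\endproof

\begin{theorem}\label{thm:cayley}
Every Catalan algebra $A$ which is a quasi-category underlies an adjoint warping of some action $(W,A)$.
\end{theorem}

\proof
The axioms for a module are equations between composites of the operators $\mu_x(T;-,a_1,\ldots,a_n)$. So modules and strict maps are the right actions and equivariant maps for a simplicial monoid $W_0$, generated by maps $\psi_x\colon\Tam_{m+1}\x A^{|x|}\to W_0$ subject to these same equations. Its vertices are products of vertices $Ra$, since a triangulation is a composite of triangles. As $A$ is a module, we have an action $(W_0,A)$ with a tautological coherent warping.

The action is a monoid map $W_0\to\Fun(A,A)$, where the multiplication of the codomain is reversed. Factorize it as a weak equivalence $j\colon W_0\to W$ followed by a fibration of simplicial monoids. Then $W$ is a quasi-category, and the $j\psi_x$ give a coherent warping of $(W,A)$; we now drop $j$ from the notation for these. It remains to find a unit for the adjunction.

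The equations satisfied by the $\psi_{x^+}$ say exactly that they make $R\colon A\to W$ a lax map of modules. By Proposition~\ref{prop:comma}, the monoid $W_0$ acts on the simplicial set of arrows $w\to Ra$, compatibly with the two projections. Acting on the vertex $\psi_{\w{UD}}\colon1\to RI$ gives a natural transformation $j\to REj$. As $j$ is a categorical equivalence, this is up to homotopy the restriction of some $\eta\colon1\to RE$. In the homotopy category of $W$ we have $\eta_1=\psi_{\w{UD}}$, while $\eta_{wRa}$ is the composite
$$\xymatrix@C3pc{w\,Ra\ar[r]^-{\eta_w1} & R(Ew)\,Ra\ar[r]^-{\psi_{\w{CC}}} & R(Ew\ox a).}$$
The pentagon $\psi_{\w{UDC}}$ now says that $R\lambda_a\circ\eta_{Ra}=1$. We also have $\lambda_{Ew}\circ E\eta_w=1$. For $w=1$ this is the axiom $\lambda\rho=1$, and it passes from $w$ to $wRa$ since
$$\lambda\circ E\eta_{wRa}=\lambda\circ\alpha\circ(E\eta_w\ox a)=(\lambda\circ E\eta_w)\ox a.$$
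By naturality of $\eta$ and $\lambda$, these two identities show that the maps $W(w,Ra)\rightleftarrows A(Ew,a)$ induced by $\lambda$ and $\eta$ are homotopy inverse.
\endproof

\section{Coherence}

Let $F=\coprod_n\cp(n)$ be the free Catalan algebra on a vertex $X$. Its vertices are the {\em terms} built from $X$ and $I$ using $\ox$. Choose a weak equivalence of $\cp$-algebras $F\to A$ with $A$ a quasi-category, and use the same name for a term and its image in $A$. Choose $W$ as in Theorem~\ref{thm:cayley}. We shall show that the mapping spaces of $A$ are homotopy discrete.

Let $V$ be the free monoid on the set of terms, and $\gamma\colon V\to W$ the homomorphism sending a generator $a$ to $Ra$. Let $V$ act on terms by $s\cdot a=s\ox a$. Each term is uniquely of the form $X\cdot\Gamma$ or $I\cdot\Gamma$ with $\Gamma\in V$. Let $B$ be the set of terms, with the order generated by the reductions
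$$(I\ox a)\cdot\Gamma\ <\ a\cdot\Gamma.$$
A reduction shortens a term, and each term admits at most one. So $B$ is a poset on which $V$ acts, and its intervals are finite chains.

There is a map $\beta\colon B\to A$, equivariant with respect to $\gamma$, which sends each term to itself and $I\ox a<a$ to $\lambda_a$. To see this, note that each interval of $B$ is uniquely a translate, by an element of $V$, of an interval which is not itself a proper translate. Define $\beta$ on such a primitive interval $\Delta^k$ by induction on $k$: for $k\le1$ it is prescribed, and for $k\ge2$ we extend along the inner anodyne inclusion of the union of the first and last faces. Then define it on the translates by equivariance.

For a simplicial set $Y$, let a $k$-simplex of $\Fam Y$ consist of a functor $J$ from $[k]$ to countable sets, and a map to $Y$ from the category of elements of $J$. When $Y$ is a category, this is the usual category of countable families. The functor $\Fam$ is lax monoidal, by taking products of indexing sets. It preserves inner fibrations, since filling an inner horn means filling one for each element of $J(0)$. If $Y$ is a quasi-category then so is $\Fam Y$, and computing with right mapping spaces gives
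$$(\Fam Y)\bigl((y_j)_{j\in J},(y'_{j})_{j\in J'}\bigr)\simeq\coprod_{f\colon J\to J'}\prod_{j\in J}Y(y_j,y'_{fj}).$$
It follows that $\Fam$ also preserves isofibrations between quasi-categories.

Now glue along $\beta$, by forming the pullback
$$\xymatrix{A'\ar[r]\ar[d]_q & \Fam(A^{\Delta^1})\ar[d]\\ \Fam B\x A\ar[r] & \Fam(A\x A)}$$
in which the bottom map sends $((s_j),a)$ to $(\beta s_j,a)_j$. An object of $A'$ is an object $a$ of $A$ with a family of terms $s_j$ and arrows $h_j\colon\beta s_j\to a$. The mapping space from $(h_j\colon\beta s_j\to a)_{j\in J}$ to $(h'_j\colon\beta s'_j\to a')_{j\in J'}$ is the sum, over functions $f\colon J\to J'$ with $s_j\le s'_{fj}$, of the homotopy fibres of
\begin{equation}\label{eq:fibre}
(-\circ h_j)_j\colon A(a,a')\to\prod_jA(\beta s_j,a')
\end{equation}
over the points $\bigl(h'_{fj}\circ\beta(s_j\le s'_{fj})\bigr)_j$.

Define $W'$ in the same way from $\gamma$, regarding $V$ as a discrete poset. Since $\gamma$ is a homomorphism and $\beta$ is equivariant, $W'$ is a simplicial monoid acting on $A'$, and
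$$q\colon(W',A')\to(\Fam V\x W,\Fam B\x A)$$
is a morphism of actions whose components are isofibrations. Let $I'$ be the singleton family consisting of the identity of $I$, and write $E'=I'\cdot-$.

The functor $I\cdot-\colon\Fam V\to\Fam B$ has a right adjoint. It sends $(s_j)$ to the family indexed by the pairs $(j,\Gamma)$ with $I\cdot\Gamma\le s_j$, whose member at $(j,\Gamma)$ is $\Gamma$. By Corollary~\ref{cor:existence} this gives an adjoint warping of $(\Fam V,\Fam B)$. Its product with that of $(W,A)$ is an adjoint warping of the codomain of $q$.

\begin{lemma}\label{lem:glue}
The functor $E'$ has a right adjoint $R'$ and a counit $\lambda'$ lying strictly over those of the codomain of $q$.
\end{lemma}

\proof
Let $a'=(h_j\colon\beta s_j\to a)$ be an object of $A'$. For each $(j,\Gamma)$ with $I\cdot\Gamma\le s_j$, use the adjunction $E\dashv R$ to choose $k_{j\Gamma}\colon\gamma\Gamma\to Ra$ and a square
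\begin{equation}\label{eq:square}
\vcenter{\xymatrix{E\gamma\Gamma=\beta(I\cdot\Gamma)\ar[r]\ar[d]_{Ek_{j\Gamma}} & \beta s_j\ar[d]^{h_j}\\ ERa\ar[r]_{\lambda_a} & a}}
\end{equation}
in $A$. The $k_{j\Gamma}$ form an object $w'$ of $W'$, and the squares form an edge $e\colon E'w'\to a'$ over the counit. For any $u'=(\gamma\Gamma_i\to u)_i$, both $W'(u',w')$ and $A'(E'u',a')$ are sums over the functions $f$ with $I\cdot\Gamma_i\le s_{fi}$. By \eqref{eq:fibre}, the map which $e$ induces on each summand is a map between homotopy fibres of the rows of
$$\xymatrix{W(u,Ra)\ar[r]\ar[d] & \prod_iW(\gamma\Gamma_i,Ra)\ar[d]\\ A(Eu,a)\ar[r] & \prod_iA(E\gamma\Gamma_i,a).}$$
The columns are equivalences, so $e$ is universal.

Let $U'$ be the full subcategory of universal edges in the comma quasi-category $W'\x_{A'}(A')^{\Delta^1}$, and let $U$ be its analogue for the codomain of $q$. Universal edges into a given object are unique up to equivalence, so $q$ maps $U'$ into $U$. The projections $U'\to A'$ and $U\to\Fam B\x A$ are trivial fibrations, by the dual of \cite[2.4.4.9]{HTT}. Hence $U'\to U\x_{\Fam B\x A}A'$ is an equivalence. It is an isofibration because the components of $q$ are, and so it is a trivial fibration. Lift through it the map from $A'$ determined by the given counit.
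\endproof

\begin{theorem}\label{thm:main}
For every $n$, the canonical map $\cp(n)\to\Sk(n)$ is a categorical equivalence.
\end{theorem}

\proof
By Lemma~\ref{lem:glue} and Theorem~\ref{thm:lift}, $A'$ is a Catalan algebra and $q$ is a map of Catalan algebras. Since $F$ is free, there is a unique map of Catalan algebras $S\colon F\to A'$ sending $X$ to the singleton family consisting of the identity of $X$, and its composite with $A'\to A$ is the chosen map $F\to A$.

We claim that for each term $t$ the family $S(t)$ has a member with $s_j=t$ and with $h_j$ homotopic to the identity. This is clear for $X$ and $I$. Suppose that $j$ and $j'$ index such members of $S(a)$ and $S(b)$. Since $I\ox b<b$, the family $R'S(b)$ has a member $k\colon Rb\to Rb$ indexed by $(j',b)$. The edge $\lambda'_{S(b)}$ provides a square \eqref{eq:square}, which gives $\lambda_b\circ Ek\simeq\lambda_b$, and so $k\simeq1$. Thus $S(a\ox b)=S(a)\cdot R'S(b)$ has a member with term $a\ox b$ and arrow $h_j\cdot k\simeq1$, proving the claim.

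As $F\to A$ is a categorical equivalence and $A'\to A$ is an isofibration, $S$ is equivalent to the restriction of a section $A\to A'$. The indexing sets of this section form a left fibration $\pi\colon D\to A$ with discrete fibres, and its remaining data give a functor $s\colon D\to B$ and a natural transformation $h\colon\beta s\to\pi$. By the claim, over each object $t$ of $A$ there is an object $d$ of $D$ for which $h_d$ is an equivalence. For any object $t'$ of $A$, the space $A(t,t')$ is the sum of the spaces $D(d,d')$, where $d'$ ranges over the fibre at $t'$. By naturality of $h$, the square
$$\xymatrix@C4pc{D(d,d')\ar[r]^{\pi}\ar[d]_s & A(t,t')\ar[d]^{-\circ h_d}\\ B(sd,sd')\ar[r]_{h_{d'}\circ\beta(-)} & A(\beta sd,t')}$$
commutes up to homotopy. Its right side is an equivalence, and $B(sd,sd')$ has at most one point. So each non-empty summand of $A(t,t')$ has null-homotopic inclusion, and is therefore contractible.

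Thus $A$ is equivalent to its homotopy category, and the theorem follows by Proposition~\ref{prop:hP}.
\endproof

Let $\qCat$ be the simplicial category of quasi-categories, with the cartesian product, and let $\qCat^\simeq$ be obtained by keeping only the invertible natural transformations. The {\em pseudo nerve} of $\qCat$ is $\Ner(\qCat^\simeq)$.

\begin{corollary}\label{cor:skew}
The operad $\cp$ is a cofibrant replacement of $\Sk$. Thus if the homs of $\ck$ are quasi-categories, the maps $\CC\to\Ner\ck$ are the homotopy coherent $\Sk$-algebras in $\ck$. In particular, maps $\CC\to\Ner\qCat$ are the fibrant objects of a model category which is Quillen equivalent to that of skew monoidal $\infty$-categories.
\end{corollary}

\proof
We have seen that $\cp$ is cofibrant. The Quillen equivalence is the one induced by the weak equivalence $\cp\to\Sk$.
\endproof

\begin{corollary}\label{cor:pseudo}
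Maps from $\CC$ to the pseudo nerve of $\qCat$ are the fibrant objects of a model category which presents the $\infty$-category of monoidal $\infty$-categories in the sense of \cite{HA}.
\end{corollary}

\proof
Let $\cp^\sharp$ be $\cp$ with every edge marked. The maps in question are the fibrant $\cp^\sharp$-algebras in marked simplicial sets. Each $\Sk(n)$ has the terminal object $X\ox(\cdots\ox(X\ox I))$ \cite{Uustalu,BourkeLack}, so $\cp(n)$ is weakly contractible, and the map from $\cp^\sharp$ to the terminal operad is a weak equivalence. Hence $\cp^\sharp$-algebras are Quillen equivalent to monoids in marked simplicial sets, and these present monoidal $\infty$-categories \cite[Section~4.1.8]{HA}.
\endproof

\section{The iterated nerve}

Greenspan \cite{Greenspan} forms a nerve in two stages. The coherent nerve of a monoidal simplicial category is a simplicial monoid $M$, and one takes the coherent nerve of the corresponding one-object simplicial category. A map from $\CC$ to the result is a homomorphism $\Omega\to M$, where $\Omega=\mathfrak C[\CC](\star,\star)$ and $\mathfrak C$ is left adjoint to the coherent nerve. We order the cubes $\mathfrak C[\Delta^m](0,m)$ by reverse inclusion of subsets, so that $\w{CC}$ and $\w{UD}$ give edges $cc\to c$ and $1\to c$.

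We use the usual description of $\mathfrak C$; see for example \cite{DuggerSpivak}. The monoid $\Omega$ is built by freely attaching a cube $[1]^{m-1}$ along its boundary for each non-degenerate simplex of dimension $m\ge1$. So it is cofibrant, and its $k$-simplices form the free monoid on the interior $k$-simplices of these cubes, each of which has last vertex $c$. As a simplicial set, $\Omega$ is built from products of such cubes, indexed by lists $(x_1,\ldots,x_k)$.

Let $\Delta_+$ be the monoidal category of finite ordinals. Its terminal object is a monoid, and so determines a homomorphism $\Omega\to\Delta_+$, which sends the vertex $c^n$ to the ordinal $n$.

\begin{theorem}
The map $\Omega\to\Delta_+$ is a categorical equivalence.
\end{theorem}

\proof
Let $Z$ be the hom of $\mathfrak C[\CC*\Delta^0]$ from $\star$ to the new vertex. It is built from cubes $(x_1,\ldots,x_k;y)$, where $y$ is any non-degenerate simplex of $\CC$ and contributes a factor $[1]^{\dim y}$. We show first that the inclusion of the vertex $(\,;\star)$ in $Z$ is right anodyne.

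For $k\ge1$, pair the cube $Q=(x_1,\ldots,x_k;\star)$ with $(x_1,\ldots,x_{k-1};x_k)$. The latter is $Q\x[1]$, where the last coordinate records whether the last vertex of $x_k$ is omitted, and it has $Q$ as its face $Q\x\{0\}$. Attach these pairs in order of $d=\dim Q$, and for each $d$ in order of $k$. When we reach $Q$, all cubes of dimension less than $d$ are present, as are those of dimension $d$ with $y\ne\star$. This accounts for $\partial Q\x[1]$. It also accounts for $Q\x\{1\}$ unless $x_k=c$, in which case that face is the earlier cube $(x_1,\ldots,x_{k-1};\star)$. So each pair is attached along the right anodyne inclusion of $(\partial Q\x[1])\cup(Q\x\{1\})$.

Let $\Omega\to\widehat\Omega$ be a categorical equivalence to a quasi-category. The map $\CC*\Delta^0\to\CC$ making all new edges heavy induces $Z\to\widehat\Omega$, and by the previous paragraph this lifts to $\widehat\Omega_{/c}$, with $(\,;\star)$ going to $1_c$. Restricting to the cubes with $y=\star$ gives a transformation $wc\to c$, natural in $w\in\Omega$, whose component at $c$ is the edge $\w{CC}$. Compose it with the transformation $w\to wc$ given by $\w{UD}$. The result is a cocone $w\to c$ whose component at $c$ is homotopic to the identity, by the square $\w{CUD}$. So $c$ is terminal in $\widehat\Omega$, and $\{c\}\to\Omega$ is right anodyne \cite[Section~4.1.1]{HTT}.

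A simplex of $\Omega$ with last vertex $c^l$ is a word of length $l$ in the free generators, and a map $l\to n$ in $\Delta_+$ is a way of cutting this word into $n$ consecutive pieces. So the right fibration $\Omega\x_{\Delta_+}(\Delta_+)_{/n}\to\Omega$ is isomorphic to the multiplication $\Omega^n\to\Omega$, with $1_n$ corresponding to $(c,\ldots,c)$. The inclusion of this vertex is a product of right anodyne maps, so the right fibration is represented by $c^n$. This says that $\Omega\to\Delta_+$ is fully faithful, and it is bijective on vertices.
\endproof

\begin{corollary}
If $M$ is a simplicial monoid and a quasi-category, then homotopy classes of homomorphisms $\Omega\to M$ correspond to equivalence classes of associative algebras in $M$. In particular, maps from $\CC$ to the iterated nerve of $\qCat^\simeq$ classify monoidal $\infty$-categories.
\end{corollary}

\proof
Since $\Omega$ is a cofibrant replacement of $\Delta_+$, the homotopy classes are the equivalence classes of monoidal functors $\Delta_+\to M$ \cite[Section~4.1.8]{HA}. These correspond to associative algebras, because $\Delta_+$ is the monoidal envelope of the associative operad \cite[Section~2.2.4]{HA}.
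\endproof

\end{document}
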